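\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Twins in permutations and the birthday problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twins in a permutation are two disjoint subsequences with the same relative
order. By results of Gawron, of Dudek, Grytczuk, and Ruci\'nski, and of Bukh
and Rudenko, the longest twins in almost every permutation of $n$ elements
have length $\Theta(n^{2/3})$. We give a short proof of this theorem. The
lower bound, which is the difficult half, comes from the birthday problem and
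one union bound. It needs no auxiliary graph, no Poisson process, and no
concentration inequality. The method also applies to multiple twins.
\end{abstract}

\maketitle

\section{Introduction}

A large combinatorial structure tends to repeat itself, and one way to measure
this is by the size of two disjoint isomorphic parts, or \emph{twins}, that it
must contain. We recall two results of this kind before turning to
permutations.

\subsection{Twins in graphs and sequences}
Lee, Loh, and Sudakov \cite{LLS} showed that every graph with $m$ edges has two
edge-disjoint isomorphic subgraphs with $\Omega((m\log m)^{2/3})$ edges, and
that this order is best possible. Binary sequences are far more repetitive.
By a theorem of Axenovich, Person, and Puzynina \cite{APP}, all but $o(n)$
terms of any such sequence of length $n$ can be divided into two equal
subsequences.

\subsection{Twins in permutations}
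Call two sequences $(y_1,\dots,y_k)$ and $(z_1,\dots,z_k)$, each with distinct
terms, \emph{similar} if $y_i<y_j$ holds exactly when $z_i<z_j$. \emph{Twins of
length $k$} in a permutation $\pi$ of $[n]=\{1,\dots,n\}$ are two similar
$k$-term subsequences on disjoint sets of positions. For example, in
\[
(\underline{3},\overline{7},\underline{2},\overline{6},1,\underline{4},
\overline{8},5)
\]
the underlined and the overlined terms are twins of length $3$. We write
$t(\pi)$ for the greatest length of twins in $\pi$, and $t(n)$ for the minimum
of $t(\pi)$ over all permutations of $[n]$. Gawron \cite{Gawron} obtained the
bound $t(n)=O(n^{2/3})$ and proposed that it is sharp.

\begin{conj}[Gawron \cite{Gawron}]\label{conj}
Every permutation of $[n]$ has twins of length $\Omega(n^{2/3})$.
\end{conj}

The best lower bound we know of is $t(n)=\Omega(n^{3/5})$, due to Bukh and
Rudenko \cite{BR}. For a uniformly random permutation $\Pi_n$ of $[n]$ the
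question is settled. Dudek, Grytczuk, and Ruci\'nski \cite{DGR} proved that
$t(\Pi_n)=\Omega(n^{2/3}/\log^{1/3}n)$ \emph{asymptotically almost surely}
(a.a.s.), that is, with probability tending to $1$ as $n\to\infty$. Bukh and
Rudenko \cite{BR} removed the logarithm, and \cite{DGR} contains a second proof
of their improvement. Thus, a.a.s.,
\[
t(\Pi_n)=\Theta(n^{2/3}).
\]
The purpose of this note is to give a simpler proof of this result
(Theorem~\ref{main}).

\begin{rem}\label{history}
The proofs in \cite{DGR} and \cite{BR} lay a grid over the permutation, join a
row to a column when their common cell holds two points, and look for a large
matching in the resulting bipartite graph. In \cite{DGR} this is done through
estimates of the degrees, combined with the inequality of Talagrand or that of
Azuma and Hoeffding. The shortest earlier proof known to us is the one in
\cite{BR}. It passes to a Poisson process to make the edges independent, builds
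a matching greedily, applies concentration of the binomial distribution, and
returns to $\Pi_n$ by a coupling and a Poisson tail bound.

A grid had been used before by Earnest, Godbole, and Rudoy \cite{EGR}, who
studied the longest common pattern of independent random permutations by means
of Chebyshev's inequality, a differential equation, and Talagrand's inequality.
The two halves of $\Pi_n$ have independent patterns, and a common pattern of
the halves gives twins (see \cite{GJKRST}). So their results also imply the
lower bound, with a better constant than ours.

From these papers we borrow the observation that pairs of points lying in
cells from distinct rows and columns form twins. The representation of $\Pi_n$
by independent real numbers and the birthday estimate are classical. Our
contribution is to let each block of positions name at most one interval of
values, by a rule that treats all intervals alike. There is then no matching to
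construct. It only remains to count the distinct values in a list of
independent symbols, and a union bound does that.
\end{rem}

Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:var} we
adapt it to multiple twins (Theorem~\ref{multi}).

\section{General twins in random permutations}\label{sec:main}

We prove the theorem with explicit constants. In this form it contains both
Theorem~2.2 and Theorem~2.3 of the arXiv version of \cite{DGR}.

\begin{thm}\label{main}
With probability $1-e^{-\Omega(n^{2/3})}$, and so a.a.s.,
\[
\tfrac15\,n^{2/3}\le t(\Pi_n)\le 3n^{2/3}.
\]
\end{thm}

We start with the upper bound, for which we repeat Gawron's first moment
argument.

\begin{proof}[Proof of the upper bound]
Let $k=\lceil 3n^{2/3}\rceil$. Longer twins can be shortened to length $k$, and
two given disjoint $k$-sets of positions carry twins with probability $1/k!$.
As $k!\ge(k/e)^k$,
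\[
\PP\big(t(\Pi_n)\ge k\big)\le\binom nk^2\frac1{k!}
\le\left(\frac{e^3n^2}{k^3}\right)^k\le\left(\frac e3\right)^{3k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $n\ge8$, and put $a=\lfloor n^{1/3}\rfloor$ and $m=\binom a2$. Generate
$\Pi_n$ as the sequence of ranks of independent uniform random numbers
$x_1,\dots,x_n\in(0,1]$. The \emph{letters} $w_i=\lceil mx_i\rceil$ are
independent and uniform in $[m]$, and
\begin{equation}\label{order}
w_i<w_j\quad\Longrightarrow\quad\Pi_n(i)<\Pi_n(j).
\end{equation}
Since $2ma\le n$, we can cut from the word $w_1\cdots w_n$ a total of $2m$
disjoint \emph{blocks}, each made of $a$ consecutive letters. Read each block
from left to right, and call the first letter that is seen for the second time
its \emph{label}. A block without repetitions has no label. Let
$L\subseteq[m]$ be the set of all labels.

We claim that $t(\Pi_n)\ge|L|$. For each letter of $L$ pick one block with this
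label, and in that block color one occurrence of the letter red and another
blue. Different letters use different blocks, so the red positions and the blue
positions spell the same word, which has $|L|$ letters, all distinct. By
\eqref{order}, the red and the blue subsequence of $\Pi_n$ are both similar to
this word. Hence they are twins.

As in the birthday problem, a given block has no label with probability
\[
\prod_{i=1}^{a-1}\left(1-\frac im\right)
\le\exp\left(-\frac1m\binom a2\right)=\frac1e.
\]
By symmetry, all $m$ letters are equally likely to be its label. So, for a
fixed set $T\subseteq[m]$ with $|T|\ge m/2$, the block has a label in $T$ with
probability at least $(1-1/e)/2>0.3$. The blocks are independent, and therefore
$\PP(L\cap T=\emptyset)\le0.7^{2m}$.

If $|L|\le m/2$, then $L$ misses such a set $T$, namely $[m]\setminus L$. There
are at most $2^m$ choices of $T$, so
\begin{equation}\label{union}
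\PP\big(t(\Pi_n)\le m/2\big)\le\PP\big(|L|\le m/2\big)
\le2^m\cdot0.7^{2m}=0.98^m.
\end{equation}
Since $m/2\sim n^{2/3}/4$, the lower bound follows.
\end{proof}

To illustrate the coloring, consider the four blocks
\[
\underline3\;1\;\overline3\;4\quad\big|\quad2\;4\;1\;3\quad\big|\quad
4\;\underline1\;\overline1\;4\quad\big|\quad\underline2\;3\;\overline2\;2 .
\]
The second has no label, and the others have labels $3$, $1$, $2$. In any
permutation satisfying \eqref{order} for this word, the underlined and the
overlined positions carry twins similar to $(3,1,2)$.

\section{A variation: multiple twins}\label{sec:var}

Let $t^{(r)}(\pi)$ be the largest $k$ for which $\pi$ has $r$ pairwise
disjoint, pairwise similar subsequences of length $k$. Dudek, Grytczuk, and
Ruci\'nski \cite{DGRmulti} found the order of $t^{(r)}(\Pi_n)$ by extending
their matching argument. In our proof only the birthday estimate needs a
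replacement.

\begin{thm}[\cite{DGRmulti}]\label{multi}
For each fixed $r\ge2$, a.a.s.\
$t^{(r)}(\Pi_n)=\Theta\big(n^{r/(2r-1)}\big)$.
\end{thm}

\begin{proof}
For $k=\lceil3n^{r/(2r-1)}\rceil$ the first moment bound reads
\[
\PP\big(t^{(r)}(\Pi_n)\ge k\big)\le\binom nk^r\frac1{(k!)^{r-1}}
\le\left(\frac e3\right)^{(2r-1)k}=o(1).
\]

For the lower bound put $C=4\cdot r!$, $s=\lfloor(n/C)^{1/(2r-1)}\rfloor$,
$a=s^{r-1}$, and $m=s^r$. Define the letters $w_i\in[m]$ as before and take
$Cm$ disjoint blocks of length $a$, which is possible as $Cma\le n$. The label
of a block is now the first letter to be seen $r$ times. Using $r$ colors
instead of two, we get $t^{(r)}(\Pi_n)\ge|L|$.

Let $\lambda=\binom ar m^{1-r}$. Since $a^r=m^{r-1}$, we have
$\lambda\to1/r!$. Apply Bonferroni's inequality to the $m$ events ``the letter
$j$ occurs exactly $r$ times in the block''. It shows that a given block has a
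label with probability at least
\[
m\binom ar\frac{(1-1/m)^{a-r}}{m^{r}}-\binom m2\binom ar^2\frac1{m^{2r}}
\ge\lambda\left(1-\frac1s\right)-\frac{\lambda^2}2\ge\frac2C,
\]
for large $n$. By symmetry, it has a label in a fixed set of at least $m/2$
letters with probability at least $1/C$. As in \eqref{union},
\[
\PP\big(|L|\le m/2\big)\le2^m(1-1/C)^{Cm}\le(2/e)^m=o(1),
\]
and $m=\Theta(n^{r/(2r-1)})$.
\end{proof}

\section{Concluding Remarks}

Our argument relies on the independence of the blocks and on the symmetry of
the letters, so it gives no new information on Conjecture~\ref{conj}. We have
also made no attempt to optimize the constants in Theorem~\ref{main}. The gap
between them suggests the following question, a counterpart of one asked in
\cite{EGR} for common patterns.

\begin{prob}
Does $t(\Pi_n)/n^{2/3}$ converge in probability to a constant?
\end{prob}

\end{document}
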